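\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The fractional Fisher-KPP equation with free boundaries]{A short proof of well-posedness for the fractional Fisher-KPP equation with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spreading model of Chen, Du and Ni, in which a population disperses by $(-\Delta)^s$ $(0<s<1)$ and each end of its range advances in proportion to the outward flux. We give a short proof of their global existence and uniqueness theorem.

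For existence, we freeze the boundaries during each time step and then move them by the flux accumulated in that step. An explicit barrier controls this scheme, and one passage to the limit produces the solution. No heat kernel estimates, solvability theory on curved domains or Schauder fixed point argument are needed.

For uniqueness, we compare the mass of a solution with the mass of the minimum of two solutions. This yields an $L^1$ stability estimate, which holds even for weak solutions and contains the comparison principle.
\end{abstract}

\maketitle

\section{Introduction}

Fractional diffusion describes populations whose members occasionally make very long jumps. In one space dimension it is governed by the operator
\[
(-\Delta)^sv(x):=c_{1,s}\,{\rm p.v.}\!\int_\R\frac{v(x)-v(y)}{|x-y|^{1+2s}}\,dy,\qquad 0<s<1,
\]
where $c_{1,s}>0$ is the usual normalising constant. Chen, Du and Ni \cite{CDN} recently studied the free boundary problem
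\begin{equation}\label{P}
\begin{cases}
\partial_tu+d(-\Delta)^su=f(t,x,u), & t>0,\ x\in(g(t),h(t)),\\[3pt]
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[3pt]
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\!\!\int_{h(t)}^{\infty}\frac{u(t,x)}{|x-y|^{1+2s}}\,dy\,dx, & t>0,\\[10pt]
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\!\!\int_{-\infty}^{g(t)}\frac{u(t,x)}{|x-y|^{1+2s}}\,dy\,dx, & t>0,\\[10pt]
h(0)=-g(0)=h_0,\quad u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
with positive constants $d,\mu,h_0$. Here $u$ is the density of a species and $(g(t),h(t))$ is its range. The main theorem of \cite{CDN} asserts that \eqref{P} has a unique global solution. The purpose of this paper is to prove that theorem in a simpler way.

\subsection{Related models and earlier work}
The Fisher-KPP equation with free boundaries was introduced by Du and Lin \cite{DuLin} for local diffusion. Versions with a continuous integrable dispersal kernel are due to Cao, Du, Li and Li \cite{CDLL} and, for $f\equiv0$, to Cort\'azar, Quir\'os and Wolanski \cite{CQW}. For these models well-posedness rests on the contraction mapping theorem. The arguments do not cover \eqref{P}, whose kernel is not integrable at the origin.

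The existence proof in \cite{CDN} has three layers. A linear problem with given curved boundaries is solved by approximating the boundaries with step functions, using the interior estimates of \cite{FR} and the heat kernel estimates of \cite{CKS}. The semilinear problem is then solved by monotone iteration. Finally, its solution is shown to depend continuously on the boundaries, and Schauder's theorem is applied. The uniqueness proof combines a conserved quantity with a strict comparison principle and a sequence of solutions starting from larger intervals.

For Fisher-KPP nonlinearities, a spreading-vanishing dichotomy is also established in \cite{CDN}, and the propagation rates are found in \cite{CDN2}. We do not revisit these long-time results.

\subsection{Main results}
The hypotheses are those of \cite{CDN}. The initial function satisfies
\begin{equation}\label{u0}
u_0\in C(\R),\qquad u_0\gneqq0,\qquad u_0=0\ \text{ outside }(-h_0,h_0),
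\end{equation}
and $f:[0,\infty)\times\R\times[0,\infty)\to\R$ satisfies the following conditions.
\begin{description}
\item[(f1)] $f(t,x,0)\equiv0$, and $f(\cdot,\cdot,\tau)\in C^{\frac\alpha{2s},\alpha}$ for some $\alpha\in(0,1)$. For each $K>0$, $f$ is Lipschitz in $\tau\in[0,K]$ with a constant $L(K)$ independent of $(t,x)$.
\item[(f2)] There is $K_0>0$ such that $f(t,x,\tau)\le0$ whenever $\tau\ge K_0$.
\end{description}
As in \cite{CDN}, we decrease $\alpha$ if necessary so that $\alpha<2s$ and $\alpha+2s$ is not an integer. The H\"older norm in {\bf(f1)} is understood to be bounded for bounded $\tau$, as it is in the proof of \cite[Theorem 3.1]{CDN}. We need this bound only to show that the solution is classical. Everywhere else, continuity of $f$ in $(t,x)$ suffices.

Throughout the paper we write
\[
A:=d(-\Delta)^s,\qquad \cL:=\partial_t+A,\qquad a:=\frac{d\,c_{1,s}}{2s},\qquad \nu:=\frac\mu{2s},\qquad \kappa:=\frac a\nu .
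\]
For functions $g<h$ on $[0,T]$ we set
\begin{gather*}
\Omega_{g,h}:=\{(t,x):0<t<T,\ g(t)<x<h(t)\},\\
\rho(t,x):=\big(\min\{h(t)-x,\ x-g(t)\}\big)_+ .
\end{gather*}
The fluxes of a function $v\ge0$ with boundaries $g,h$ are
\[
J^+[v](t):=\int_{g(t)}^{h(t)}\frac{v(t,x)\,dx}{(h(t)-x)^{2s}},\qquad
J^-[v](t):=\int_{g(t)}^{h(t)}\frac{v(t,x)\,dx}{(x-g(t))^{2s}}.
\]
After integration in $y$, the free boundary conditions in \eqref{P} read
\begin{equation}\label{fb}
h'=\nu J^+[u],\qquad g'=-\nu J^-[u].
\end{equation}

\begin{definition}[Weak and classical solutions]\label{def}
Let $g<h$ be absolutely continuous on $[0,T]$, and let $0\le u\in C([0,T]\times\R)$ satisfy the second and last lines of \eqref{P}.
\begin{itemize}
\item[(i)] $(u,g,h)$ is a \emph{weak solution} on $[0,T]$ if $\cL u=f(t,x,u)$ in $\Omega_{g,h}$ in the sense of distributions and \eqref{fb} holds for a.e.\ $t$.
\item[(ii)] It is a \emph{classical solution} if, in addition, $g,h\in C^1((0,T])$, $u\in C_{\loc}^{1+\frac\alpha{2s},2s+\alpha}(\Omega_{g,h})$, and the equations hold pointwise.
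\end{itemize}
\end{definition}

Every solution in the sense of \cite{CDN} is a weak solution. Indeed, its boundaries are continuous, monotone and differentiable at every $t>0$, hence absolutely continuous.

\begin{theorem}[Well-posedness]\label{main}
Assume {\bf(f1)}, {\bf(f2)} and \eqref{u0}. Then \eqref{P} has a classical solution $(u,g,h)$ defined for all $t>0$, and on each interval $[0,T]$ there is no other weak solution. Moreover, with $K:=\max\{K_0,\|u_0\|_\infty\}$ and $L:=L(K)$,
\begin{equation}\label{bound}
0\le u(t,x)\le K\min\Big\{1,\ \Big(\frac{L+t^{-1}}a\Big)^{1/2}\rho(t,x)^s\Big\}\qquad\text{for }t>0,\ x\in\R.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{CDN}. The uniqueness assertion is a special case of the next result.

\begin{theorem}[$L^1$ stability]\label{stab}
Assume {\bf(f1)}. Let $(u_i,g_i,h_i)$, $i=1,2$, be weak solutions of \eqref{P} on $[0,T]$, possibly with different initial data $(u_0,h_0)$, and let $L:=L(\max_i\|u_i\|_\infty)$. Then
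\[
E(t):=\int_\R(u_1-u_2)_+(t,x)\,dx+\kappa\,(h_1-h_2)_+(t)+\kappa\,(g_2-g_1)_+(t)
\]
satisfies $E(t)\le e^{Lt}E(0)$ on $[0,T]$. In particular, ordered initial data give ordered solutions.
\end{theorem}

The existence proof lets the step boundaries be generated by the solution itself, with a lag of one time step. This replaces the three layers described above by one limit. The boundary estimate comes from the elementary barrier $\min\{x_+^s,1\}$. The uniqueness proof rests on the observation that the minimum of two solutions, on the intersection of their ranges, is a supersolution of the whole system \eqref{P}. It uses no regularity theory, boundary estimate, maximum principle or existence result.

Several of the ideas have earlier sources. Step boundaries, the form of \eqref{bound} and the sublinear inequality for the length of the range appear in \cite{CDN}. So does the balance between mass and length \cite[Lemma 4.5]{CDN}, which for integrable kernels is in \cite{CQW}. Retarding the free boundary condition is a device of Cannon and Hill \cite{CH} for the classical Stefan problem. The link between conservation, order and $L^1$ contraction is well known \cite{CT}, and $L^1$ contraction holds for nonlocal Stefan problems in enthalpy form \cite{BCQ}. Lemma \ref{kato} is Kato's inequality \cite{Kato}, proved by the convexity argument of \cite{CC}.

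Section 2 collects the linear tools, Section 3 treats step boundaries, and Section 4 proves the two theorems.

\section{Linear problem with given boundaries}

Let $w$ be bounded on $(0,T)\times\R$ and let $U\subset(0,T)\times\R$ be open. We say that $\cL w\le F$ in $U$ if
\[
\iint w\,(-\partial_t\varphi+A\varphi)\,dx\,dt\le\iint F\varphi\,dx\,dt\qquad\text{for all }0\le\varphi\in C_c^\infty(U),
\]
and similarly for $\ge$ and $=$. We denote by $w^\delta$ the standard mollification of $w$ in $(t,x)$. Since $\cL$ commutes with translations, $\cL w\le F$ in $U$ implies $\cL w^\delta\le F^\delta$ pointwise on any compact subset of $U$, once $\delta$ is small.

We quote three known facts, all concerning fixed domains. The first is the identity
\begin{equation}\label{harm}
A(x_+^s)=0\quad\text{for }x>0;
\end{equation}
see \cite[Section 3]{RS}. The second is interior regularity.

\begin{lemma}[{\cite[Theorems 1.1 and 1.3, Remark 1.2]{FR}}]\label{int}
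Let $Q=(-1,0)\times(-1,1)$ and $Q'=(-\frac12,0)\times(-\frac12,\frac12)$. Suppose that $w$ is bounded on $(-1,0)\times\R$ and $\cL w=F$ in $Q$.
\begin{itemize}
\item[(i)] There is $C=C(s,d,\alpha)$ such that
\[
\|w\|_{C^{\frac\alpha{2s},\alpha}(Q')}\le C\big(\|w\|_{L^\infty((-1,0)\times\R)}+\|F\|_{L^\infty(Q)}\big).
\]
\item[(ii)] If $w\in C^{\frac\alpha{2s},\alpha}((-1,0)\times\R)$ and $F\in C^{\frac\alpha{2s},\alpha}(Q)$, then $w\in C^{1+\frac\alpha{2s},2s+\alpha}(Q')$, and $\partial_tw$ and $Aw$ are continuous in $Q'$.
\end{itemize}
\end{lemma}

The third is the Feller property of the Dirichlet heat semigroup, that is, the semigroup of the symmetric stable process killed on leaving an interval. For a bounded open interval $I$, let $C_0(I)$ be the space of continuous functions on $\R$ that vanish outside $I$, with the supremum norm.

\begin{lemma}[{\cite{Chung}, \cite[Section 2]{BLM}}]\label{semi}
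The Dirichlet heat semigroup $P^I_t$ of $A$ is a strongly continuous contraction semigroup on $C_0(I)$. Its generator $B_I$ satisfies $B_Iv=-Av$ in $I$, in the sense of distributions, for every $v$ in its domain.
\end{lemma}

The cited results apply because the process has a density and, by symmetry and the zero-one law, the endpoints of $I$ are regular.

We now prove three elementary lemmas. The first is used for existence, the other two for uniqueness.

\begin{lemma}[Maximum principle]\label{mp}
Let $w$ be bounded and continuous on $[0,T]\times\R$, with $w(0,\cdot)\le0$. Suppose that $U:=\{(t,x):0<t<T,\ w(t,x)>0\}$ is bounded and $\cL w\le0$ in $U$. Then $w\le0$.
\end{lemma}

\begin{proof}
Otherwise $w-\eps/(T-t)$ is positive somewhere, for some $\eps>0$. Extend $w$ constantly in time outside $[0,T]$. Then $w^\delta\to w$ locally uniformly, and $w^\delta\le0$ for large $|x|$. Hence, for small $\delta$, the function $w^\delta-\eps/(T-t)$ attains a positive maximum over $[0,T)\times\R$. At the maximum points $w^\delta>\eps/(T-t)$, so they stay in a fixed compact subset of $U$ as $\delta\to0$. At such a point $\partial_tw^\delta=\eps/(T-t)^2>0$ and $Aw^\delta\ge0$. This contradicts $\cL w^\delta\le0$.
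\end{proof}

\begin{lemma}[Kato's inequality]\label{kato}
Let $w$ be bounded and continuous on $(0,T)\times\R$, and let $\cL w=F$ in $U$ with $F\in C(U)$. Then $\cL(w_+)\le F\,\mathbf 1_{\{w>0\}}$ in $U$.
\end{lemma}

\begin{proof}
If $\Phi$ is smooth and convex, then $\Phi(p)-\Phi(q)\le\Phi'(p)(p-q)$, and therefore $\cL\Phi(w^\delta)\le\Phi'(w^\delta)\cL w^\delta$ pointwise. Letting $\delta\to0$ gives $\cL\Phi(w)\le\Phi'(w)F$ in $U$. Now take a sequence of such $\Phi$ that vanish on $(-\infty,0]$ and whose derivatives increase to $\mathbf 1_{(0,\infty)}$.
\end{proof}

\begin{lemma}[Mass balance]\label{mass}
Let $g<h$ be absolutely continuous on $[0,T]$. Let $0\le v\in C([0,T]\times\R)$ vanish for $x\notin(g(t),h(t))$, with $J^\pm[v]\in L^1(0,T)$. If $\cL v\ge F$ in $\Omega_{g,h}$ for a bounded function $F$, then for $t\in(0,T]$,
\begin{equation}\label{mb}
\Big[\int_\R v\,dx\Big]_0^t+a\int_0^t\big(J^+[v]+J^-[v]\big)\,d\tau\ge\int_0^t\!\!\int_{g(\tau)}^{h(\tau)}F\,dx\,d\tau .
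\end{equation}
Equality holds if $\cL v=F$ in $\Omega_{g,h}$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The function $A\zeta$ is bounded, and for $z>2$,
\[
a(z-1)^{-2s}\le A\zeta(z)=2sa\int_{-\infty}^2\frac{1-\zeta(y)}{(z-y)^{1+2s}}\,dy\le a(z-2)^{-2s}.
\]
Thus $\Theta(z):=z^{2s}A\zeta(z)$ is bounded on $(0,\infty)$ and tends to $a$ as $z\to\infty$.

For $4\eps<\min(h-g)$, define
\[
\eta_\eps(t,x):=\zeta\Big(\frac{h(t)-x}\eps\Big)+\zeta\Big(\frac{x-g(t)}\eps\Big)-1 .
\]
Then $0\le\eta_\eps\le1$, $\eta_\eps=0$ where $\rho\le\eps$, and $\eta_\eps=1$ where $\rho\ge2\eps$. We claim that
\begin{equation}\label{test}
\Big[\int_\R v\eta_\eps\,dx\Big]_0^t+\int_0^t\!\!\int_\R v\,(A\eta_\eps-\partial_t\eta_\eps)\,dx\,d\tau\ge\int_0^t\!\!\int_{g(\tau)}^{h(\tau)}F\eta_\eps\,dx\,d\tau .
\end{equation}
To see this, replace $g,h$ in $\eta_\eps$ by smooth functions that are close to them in $W^{1,1}(0,T)$, hence uniformly. Test $\cL v\ge F$ with the resulting function times a cutoff in time. Let the cutoff tend to $\mathbf 1_{(0,t)}$, and then let the smooth functions tend to $g,h$.

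Now let $\eps\to0$. By the uniform continuity of $v$,
\[
\int_0^t\!\!\int_\R v\,|\partial_t\eta_\eps|\,dx\,d\tau\le\sup_{\{\rho\le2\eps\}}v\;\int_0^T(|g'|+|h'|)\,d\tau\longrightarrow0 .
\]
By scaling, in $\Omega_{g,h}$ we have
\[
A\eta_\eps=(h-x)^{-2s}\,\Theta\Big(\frac{h-x}\eps\Big)+(x-g)^{-2s}\,\Theta\Big(\frac{x-g}\eps\Big).
\]
Since $J^\pm[v]\in L^1(0,T)$, dominated convergence turns \eqref{test} into \eqref{mb}. If $\cL v=F$, then \eqref{test} is an equality, and so is \eqref{mb}.
\end{proof}

\section{Semilinear problem with given step boundaries}

Assume the hypotheses of Theorem \ref{main}, and let $K,L$ be as in its statement. Take a partition $0=t_0<\dots<t_n=T$ and bounded open intervals
\[
(-h_0,h_0)=I_0\subset I_1\subset\dots\subset I_{n-1}.
\]
Define step functions $g,h$ by $(g(0),h(0))=I_0$ and $(g(t),h(t))=I_k$ for $t\in(t_k,t_{k+1}]$. Then $\Omega_{g,h}$ is the union of the open rectangles $(t_k,T)\times I_k$.

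\begin{proposition}[Existence and estimates]\label{step}
There is $u\in C([0,T]\times\R)$ which satisfies \eqref{bound} for $t\le T$ and
\[
\cL u=f(t,x,u)\ \text{ in }\Omega_{g,h},\qquad u(0,\cdot)=u_0 .
\]
Its restriction to $[0,t_{k+1}]$ does not depend on the intervals after $I_k$. Moreover,
\begin{equation}\label{init}
\|u(t,\cdot)-u_0\|_\infty\to0\quad\text{as }t\to0,
\end{equation}
uniformly over all choices of the partition and the intervals.
\end{proposition}

\begin{proof}
{\bf Step 1:} We construct $u$ and show that $0\le u\le K$.

Put $\tilde f(t,x,\tau):=f(t,x,\min\{\tau_+,K\})$, so that $|\tilde f|\le LK$. The map $v\mapsto\tilde f(t,\cdot,v)$ sends $C_0(I_k)$ into itself, is continuous in $t$, and is globally Lipschitz in $v$. By Lemma \ref{semi} and Picard iteration \cite[Theorem 6.1.2]{Pazy}, we can solve
\[
u(t)=P^{I_k}_{t-t_k}u(t_k)+\int_{t_k}^tP^{I_k}_{t-\tau}\tilde f(\tau,\cdot,u(\tau))\,d\tau
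\]
in $C([t_k,t_{k+1}];C_0(I_k))$ for $k=0,1,\dots$ in turn, starting from $u(0)=u_0$. Here we use $C_0(I_{k-1})\subset C_0(I_k)$.

As for any mild solution, $u(t)-u(t_k)=B_{I_k}\int_{t_k}^tu\,d\tau+\int_{t_k}^t\tilde f\,d\tau$. Hence, for $\phi\in C_c^\infty(I_k)$ and $t\in[t_k,t_{k+1}]$,
\[
\Big[\int_\R u\phi\,dx\Big]_{t_k}^t=\int_{t_k}^t\!\int_\R\big(\tilde f(\tau,x,u)\phi-uA\phi\big)\,dx\,d\tau .
\]
The later intervals contain $I_k$, so this identity persists up to $t=T$. Thus $\cL u=\tilde f(t,x,u)$ in each rectangle $(t_k,T)\times I_k$, and therefore in $\Omega_{g,h}$.

For $0<t<T$, the sets $\{u<0\}$ and $\{u>K\}$ lie in $\Omega_{g,h}$. We have $\cL u=0$ in the first, and $\cL u\le0$ in the second by {\bf(f2)}. Lemma \ref{mp}, applied to $-u$ and $u-K$, gives $0\le u\le K$. In particular $\tilde f(t,x,u)=f(t,x,u)$.

\smallskip
{\bf Step 2:} We prove the boundary estimate in \eqref{bound}.

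Let $\psi(z):=\min\{z_+^s,1\}=z_+^s-(z_+^s-1)_+$. By \eqref{harm}, for $0<z<1$,
\[
A\psi(z)=2sa\int_1^\infty\frac{y^s-1}{(y-z)^{1+2s}}\,dy\ge2sa\int_1^\infty\frac{y^s-1}{y^{1+2s}}\,dy=a .
\]
Fix $t_*\in(0,T]$, define $r>0$ by $ar^{-2s}=L+1/t_*$, and consider on $[0,t_*]\times\R$ the function
\[
w(t,x):=u(t,x)-K\Big[1-\frac t{t_*}+\psi\Big(\frac{h(t_*)-x}r\Big)\Big].
\]
Clearly $w(0,\cdot)\le0$. If $w(t,x)>0$ and $0<t<t_*$, then $u>0$ and $\psi<1$ at this point. Since $h$ is nondecreasing, it follows that $(t,x)\in\Omega_{g,h}$ and $0<h(t_*)-x<r$. In this region
\[
\cL w\le LK+K/t_*-Kar^{-2s}=0 .
\]
By Lemma \ref{mp} we have $w\le0$, and so $u(t_*,x)\le Kr^{-s}(h(t_*)-x)_+^s$. The left boundary is treated by reflection, and \eqref{bound} follows.

\smallskip
{\bf Step 3:} We prove \eqref{init}.

Given $\eps>0$, choose $\phi\in C_c^\infty(I_0)$ with $\|\phi-u_0\|_\infty\le\eps$, and let $M:=LK+\|A\phi\|_\infty$. For $0<t<T$, both $u$ and $\phi$ vanish outside $\Omega_{g,h}$. Hence Lemma \ref{mp} applies to $\pm(u-\phi)-\eps-Mt$ and gives $|u(t,x)-u_0(x)|\le2\eps+Mt$. The constant $M$ does not depend on the partition or on $I_1,I_2,\dots$.
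\end{proof}

\section{Free boundary problem}

\subsection{Existence}
We keep the hypotheses of Theorem \ref{main} and fix $T>0$. With $C_0:=K\big((1+LT)/a\big)^{1/2}$, the estimate \eqref{bound} implies
\begin{equation}\label{bd}
u(t,x)\le C_0\,t^{-1/2}\rho(t,x)^s\qquad\text{for }0<t\le T.
\end{equation}

\begin{theorem}[Existence]\label{exist}
Problem \eqref{P} has a weak solution on $[0,T]$ which satisfies \eqref{bound} and has $g,h\in C^1((0,T])$.
\end{theorem}

\begin{proof}
{\bf Step 1:} We define the approximate solutions.

Fix $n\ge1$ and let $t_k:=kT/n$. Once $I_0,\dots,I_k$ are known, Proposition \ref{step} determines a function $u_n$ on $[0,t_{k+1}]$. We obtain $I_{k+1}$ from $I_k$ by moving its right and left endpoints outwards by
\[
\nu\int_{t_k}^{t_{k+1}}J^+[u_n]\,d\tau\qquad\text{and}\qquad\nu\int_{t_k}^{t_{k+1}}J^-[u_n]\,d\tau,
\]
respectively. These numbers are nonnegative, and they are finite by \eqref{bd}. After $n$ steps we have $u_n$ on $[0,T]$, with step boundaries $g_n,h_n$ such that
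\begin{equation}\label{scheme}
h_n(t)=h_0+\nu\int_0^{t_k}J^+[u_n]\,d\tau,\qquad g_n(t)=-h_0-\nu\int_0^{t_k}J^-[u_n]\,d\tau
\end{equation}
for $t\in(t_k,t_{k+1}]$.

\smallskip
{\bf Step 2:} We show that a subsequence converges uniformly.

Let $\ell_n:=h_n(T)-g_n(T)$. By \eqref{bd} and \eqref{scheme},
\[
J^\pm[u_n](t)\le\frac{C_0\,\ell_n^{1-s}}{(1-s)\sqrt t},\qquad\ell_n\le2h_0+\frac{4\nu C_0\sqrt T}{1-s}\,\ell_n^{1-s}.
\]
Hence $\ell_n\le R$ and $J^\pm[u_n](t)\le C_1t^{-1/2}$, with $R$ and $C_1$ independent of $n$. The functions $h_0+\nu\int_0^tJ^+[u_n]\,d\tau$ are therefore bounded and equicontinuous, and they differ from $h_n$ by at most $2\nu C_1\sqrt{T/n}$. The same reasoning applies to $g_n$. Along a subsequence, $g_n\to g$ and $h_n\to h$ uniformly, where $-g$ and $h$ are continuous and nondecreasing. The associated distance functions $\rho_n$ then converge uniformly to $\rho$.

We claim that this subsequence of $\{u_n\}$ is equicontinuous at every $(t,x)\in[0,T]\times\R$. Each $u_n$ is continuous, so only large $n$ matter. There are three cases.
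\begin{itemize}
\item If $t=0$, the claim follows from \eqref{init}.
\item If $t>0$ and $\rho(t,x)>0$, then $\cL u_n=f(\cdot,\cdot,u_n)$ in a fixed neighbourhood of $(t,x)$ for all large $n$. We have $|u_n|\le K$ and $|f(\cdot,\cdot,u_n)|\le LK$, so Lemma \ref{int}\,(i) applies.
\item If $t>0$ and $\rho(t,x)=0$, then \eqref{bd} shows that $u_n(t',x')\to0$ as $(t',x')\to(t,x)$ and $n\to\infty$.
\end{itemize}
All the $u_n$ vanish for $|x|\ge R$. By the Arzel\`a--Ascoli theorem, a further subsequence converges uniformly to a continuous function $u$.

\smallskip
{\bf Step 3:} We pass to the limit.

The function $u$ satisfies $u(0,\cdot)=u_0$ and \eqref{bound}, so it vanishes for $x\notin(g(t),h(t))$. Each compact subset of $\Omega_{g,h}$ lies in $\Omega_{g_n,h_n}$ for large $n$. Thus $\cL u=f(t,x,u)$ in $\Omega_{g,h}$. Next, write
\[
J^+[u_n](t)=\int_0^Ru_n\big(t,h_n(t)-z\big)\,z^{-2s}\,dz .
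\]
By \eqref{bd} the integrand is at most $C_0t^{-1/2}z^{-s}$, which is integrable over $(0,T)\times(0,R)$. Dominated convergence in \eqref{scheme} gives
\[
h(t)=h_0+\nu\int_0^tJ^+[u]\,d\tau .
\]
The same representation and bound show that $J^+[u]$ is continuous on $(0,T]$. Hence $h$ is absolutely continuous, $h\in C^1((0,T])$, and $h'=\nu J^+[u]$ on $(0,T]$. The argument for $g$ is identical.
\end{proof}

Lemma \ref{int}\,(ii) requires H\"older continuity in time on the whole line. We meet this requirement by localising $u$ and estimating the remaining tail in $L^1$.

\begin{proposition}[Regularity]\label{reg}
The solution given by Theorem \ref{exist} is classical.
\end{proposition}

\begin{proof}
Put $\theta:=\alpha/(2s)$. By Lemma \ref{int}\,(i), $u\in C_\loc^{\theta,\alpha}(\Omega_{g,h})$. By {\bf(f1)}, the same is true of $F:=f(t,x,u)$.

\smallskip
{\bf Step 1:} We show that for each $t_*\in(0,T)$,
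\begin{equation}\label{L1}
\|u(t,\cdot)-u(t',\cdot)\|_{L^1(\R)}\le C(t-t')^\theta\qquad\text{for }t_*\le t'\le t\le T .
\end{equation}

Let $\sigma:=\max\{1,2s\}$. For $t\in[t_*,T]$ and $y\in(g(t),h(t))$, set $\delta:=c\,\rho(t,y)^\sigma$. The function $\rho$ is bounded, and $g,h$ are Lipschitz on $[t_*/2,T]$. We can therefore fix $c>0$, independent of $(t,y)$, so that $\delta\le t_*/2$ and
\[
(t-\delta,t)\times\big(y-\delta^{\frac1{2s}},\,y+\delta^{\frac1{2s}}\big)\subset\Omega_{g,h}.
\]
Lemma \ref{int}\,(i), applied to $(\tau,z)\mapsto u(t+\delta\tau,\,y+\delta^{\frac1{2s}}z)$, gives
\[
|u(t,y)-u(t',y)|\le C\Big(\frac{t-t'}\delta\Big)^\theta=C'(t-t')^\theta\rho(t,y)^{-\sigma\theta}
\]
for $t-\delta/2\le t'\le t$. For smaller $t'$ this holds because $0\le u\le K$. Both $u(t,\cdot)$ and $u(t',\cdot)$ vanish outside $(g(t),h(t))$, and $\sigma\theta=\max\{\theta,\alpha\}<1$. Integration in $y$ now yields \eqref{L1}.

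\smallskip
{\bf Step 2:} We apply the interior estimate.

Given $(\bar t,\bar x)\in\Omega_{g,h}$, choose an open interval $S\ni\bar t$ and $r>0$ such that $S\times(\bar x-3r,\bar x+3r)\Subset\Omega_{g,h}$. Take $\chi\in C_c^\infty((\bar x-3r,\bar x+3r))$ with $\chi=1$ on $[\bar x-2r,\bar x+2r]$. Then $\chi u\in C^{\theta,\alpha}(S\times\R)$, and in $S\times(\bar x-r,\bar x+r)$,
\[
\cL(\chi u)=F+2sa\int_{|y-\bar x|>2r}\frac{(1-\chi(y))\,u(t,y)}{|x-y|^{1+2s}}\,dy .
\]
The integral is Lipschitz in $x$ and, by \eqref{L1}, $\theta$-H\"older in $t$. By Lemma \ref{int}\,(ii), $u$ is of class $C^{1+\theta,2s+\alpha}$ near $(\bar t,\bar x)$, and $\partial_tu$ and $Au$ are continuous there. Hence the equation holds pointwise.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
By \eqref{fb}, the functions $h_i$ and $-g_i$ are nondecreasing. Define
\[
m:=\min\{u_1,u_2\},\qquad G:=\max\{g_1,g_2\},\qquad H:=\min\{h_1,h_2\}.
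\]
Then $G<0<H$ are absolutely continuous, and $m$ vanishes for $x\notin(G(t),H(t))$. Both $u_1$ and $u_2$ solve the equation in $\Omega_{G,H}$. Since $m=u_1-(u_1-u_2)_+$, Lemma \ref{kato} gives
\[
\cL m\ge f(t,x,u_1)-\big[f(t,x,u_1)-f(t,x,u_2)\big]\mathbf 1_{\{u_1>u_2\}}=f(t,x,m)\quad\text{in }\Omega_{G,H}.
\]

Let $t\in(0,T)$ be a time at which $H$ is differentiable and both solutions satisfy \eqref{fb}; almost every $t$ is of this kind. Choose $i$ with $h_i(t)=H(t)$. The function $h_i-H\ge0$ has a minimum at $t$, so
\[
H'(t)=h_i'(t)=\nu\int_{g_i(t)}^{H(t)}\frac{u_i(t,x)\,dx}{(H(t)-x)^{2s}}\ge\nu\int_{G(t)}^{H(t)}\frac{m(t,x)\,dx}{(H(t)-x)^{2s}}=\nu J^+[m](t).
\]
In the same way, $-G'\ge\nu J^-[m]$ a.e. In particular $J^\pm[m]\in L^1(0,T)$, and
\[
a\big(J^+[m]+J^-[m]\big)\le\kappa\,(H-G)'.
\]

We now apply Lemma \ref{mass} to $u_1$ and to $m$. Recalling that $f(t,x,0)=0$, we obtain
\begin{align*}
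\Big[\int_\R u_1\,dx+\kappa(h_1-g_1)\Big]_0^t&=\int_0^t\!\!\int_\R f(\tau,x,u_1)\,dx\,d\tau,\\
\Big[\int_\R m\,dx+\kappa(H-G)\Big]_0^t&\ge\int_0^t\!\!\int_\R f(\tau,x,m)\,dx\,d\tau .
\end{align*}
The difference of the two bracketed quantities is exactly $E$. Subtraction therefore gives
\[
E(t)-E(0)\le L\int_0^t\!\!\int_\R(u_1-m)\,dx\,d\tau\le L\int_0^tE(\tau)\,d\tau,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If two weak solutions on $[0,T]$ have the same initial data, then Theorem \ref{stab}, applied in both orders, shows that they coincide. By Theorem \ref{exist} and Proposition \ref{reg}, for each $T>0$ there is a classical solution on $[0,T]$ satisfying \eqref{bound}. By uniqueness these solutions extend one another, so they define a solution for all $t>0$.
\end{proof}

\end{document}
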